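\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\mathbf n}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\Hess}{{\operatorname{Hess}}}
\newcommand{\dv}{{\operatorname{div}}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}

\title[The Hessian bound from a Harnack inequality]{Level set method; the Hessian bound from a Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi recently proved that the solution of the level set equation has bounded Hessian along a level set that starts as a smooth closed surface in $\RR^3$, until the first singular time, provided tangent flows are unique. We give a short proof that does not need uniqueness. It rests on a Harnack inequality with polynomial growth for positive Jacobi fields, which comes from one explicit barrier and treats all singularities alike. The same estimates recover their decay rate at non-generic singularities.
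\end{abstract}
\maketitle

\section{Introduction}

Mean curvature flow can be continued through singularities by following the level sets of a solution of
\begin{equation}\label{e:lse}
u_t=|\nabla u|\,\dv\,\frac{\nabla u}{|\nabla u|}\,,\qquad u(\cdot,0)=u_0\,.
\end{equation}
This is the method of Osher and Sethian, \cite{OS}. Evans and Spruck, \cite{ES}, and Chen, Giga and Goto, \cite{ChGG}, constructed a unique viscosity solution, which is Lipschitz for Lipschitz data. Second derivatives are a more delicate matter, since the equation has no diffusion across the levels. For mean convex flows, the arrival time is twice differentiable, \cite{CM2}. Without mean convexity, Colding and Minicozzi, \cite{CM}, bounded the Hessian along one level set in $\RR^3$, in the following setting:
\begin{enumerate}
\item[($\star$)] The function $u_0$ is smooth on $\RR^3$ and constant near infinity. Zero is a regular value, $\Sigma=u_0^{-1}(0)$ is a closed surface, and $\{\Sigma_t\}_{0\le t<T}$ is the maximal smooth mean curvature flow starting at $\Sigma$.
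\end{enumerate}

Write $\cM=\{(x,t):x\in\Sigma_t,\ 0\le t<T\}$ and $\cP_r(x,t)=B_r(x)\times(t-r^2,t]$. The regularity scale $\ell(X)$ of $X\in\cM$ is the largest $r\le\sqrt{T/2}$ for which $|A|\le1/r$ on $\cM\cap\cP_r(X)$.

\begin{Thm}\label{t:main}
Assume ($\star$). There is a constant $C$ such that $|\nabla u|\le C\,\ell$ and $|\Hess_u|\le C\,|\nabla u|/\ell$ on $\cM$. In particular,
\[
\sup_{t<T}\ \sup_{\Sigma_t}\ |\Hess_u|<\infty\,.
\]
\end{Thm}

The last statement is the main theorem of \cite{CM}, where it is proved under the additional hypothesis that tangent flows at time $T$ are unique. A proof of that hypothesis has been announced in \cite{O}; it plays no role here.

The rate of decay found in \cite{CM} follows with little extra work. For a shrinker $S$, let $\mu_1(S)$ be the bottom of the spectrum of the stability operator $L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle+|A|^2+\frac12$, that is, the infimum of the first Dirichlet eigenvalues of compact domains. By \cite{CM1}, $\mu_1<-1$ unless $S$ is a plane, sphere or cylinder. Given $X_*=(x_*,T)$, set $\bar\rho(x,t)=\max\{|x-x_*|,\sqrt{T-t}\}$.

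\begin{Thm}\label{t:decay}
Assume ($\star$). Let $X_*=(x_*,T)$ be a singular point, and suppose that $0<\gamma<-2(\mu_1(S)+1)$ for every tangent flow $\sqrt{-t}\,S$ at $X_*$. Then $|\Hess_u|+|u_t|\le C\,\bar\rho^{\,\gamma}$ on $\cM$.
\end{Thm}

As in \cite{CM}, put $\nn=\nabla u/|\nabla u|$, $v=1/|\nabla u|$ and $w=-v^3\,\Hess_u(\nn,\nn)$. The tangential, mixed and double normal parts of $\Hess_u$ then have norms
\begin{equation}\label{e:split}
\frac{|A|}{v}\,,\qquad\frac{|\nabla v|}{v^2}\,,\qquad\frac{|w|}{v^3}\,.
\end{equation}
Here and below, derivatives of $u$ are Euclidean and those of other functions are intrinsic. The function $v$ is a positive Jacobi field along the flow, and the central estimate is the following.

\begin{Thm}\label{t:harnack}
{\it Polynomial Harnack inequality.} Assume ($\star$). There are $C$ and $q$ such that, for all $X_0=(x_0,t_0)$ and $X=(x,t)$ in $\cM$ with $t<t_0$,
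\[
v(X)\le C\,v(X_0)\,\Big(1+\sqrt{t_0-t}\;|H(X)|\Big)\Big(1+\frac{|x-x_0|}{\sqrt{t_0-t}}\Big)^q .
\]
\end{Thm}

{\it The method.} In \cite{CM}, $v$ is trapped between barriers modeled on the tangent flow. These are built separately on mean convex neighborhoods, compact cores, conical ends and cylindrical ends, and are then glued. A second family, with a correction near the tips of bowls, bounds $w$. We do not try to determine the size of $v$. Instead we compare $v$ with its own value at an arbitrary point $X_0$ of the flow.

The past of $X_0$ splits into a paraboloid $|x-x_0|\le R\sqrt{t_0-t}$ and its exterior. In the paraboloid, compactness and the classical Harnack inequality give $v\le C\,v(X_0)$. In the exterior there is an explicit supersolution. Together these prove Theorem~\ref{t:harnack}. The classical inequality loses a Gaussian factor as $t\to t_0$, whereas this one loses only a power. A power can be removed by an interior estimate, so $v\le C\,v(X_0)$ on all of $\cP_{\ell/2}(X_0)$, and the mixed part is bounded.

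For the double normal part we argue by contradiction. If $\ell\,|w|/v^2$ were unbounded, a blowup would carry a nonzero Jacobi field that is negligible compared with $v$ in the distant past. The same supersolution shows that there is no such field.

{\it Tangent flows.} The geometric input is the multiplicity one theorem and the structure of ends, \cite{BK,I1,Wa}, and the classification of ancient low entropy flows, \cite{ChHH}. These are also used in \cite{CM}, and they say nothing about Jacobi fields. They enter through one compactness statement, Lemma~\ref{l:blowup}. We need no finiteness of the non-generic points, no asymptotics of eigenfunctions and no analysis of the bowl soliton. No lemma of \cite{CM} is used.

{\it Earlier work.} The splitting \eqref{e:split}, the tangential estimate and the target $v^2/\ell$ for $w$ come from \cite{CM}. So does the device of absorbing the drift $\nabla\log H$ with a term of relative size $1/(|x|H)$. It is applied there on cylindrical ends, and it reappears in the second term of \eqref{e:Psi}. A barrier bounded by a multiple of $1+|H|$ is used for the linearized flow in \cite{DHS}. Sun and Xue studied positive Jacobi fields near a given closed or conical shrinker, using a Li--Yau estimate in \cite{SX1} and the Feynman--Kac formula in \cite{SX2}. Harnack inequalities without time lag, of the kind in Proposition~\ref{p:mixed}, are known for global solutions of uniformly parabolic equations, \cite{FGS}. Deriving an estimate from a blowup and a Liouville theorem is a standard scheme; see \cite{Si}.

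\section{Preliminaries}\label{s:prelim}

We assume ($\star$) from now on, and scale so that $T=2$; thus $\ell\le1$. The flow moves with velocity $-H\nn$, where $H=\dv\,\nn$, and $\partial_t$ is taken along the normal trajectories. Set
\[
\Box=\partial_t-\Delta\,,\qquad J=\Box-|A|^2\,.
\]
A Jacobi field is a solution of $Jf=0$. We will use that $JH=0$, \cite{H1}, that $\Box|x|^2=-4$, and that $H^2\le2|A|^2$. Constants $c,C>0$ may depend on $u_0$ and change from line to line.

\subsection{The zero level set}

\begin{Lem}\label{l:setup}
For $t<T$ we have $\Sigma_t=\{u(\cdot,t)=0\}$. Near $\cM$, $u$ is smooth and $\nabla u\ne0$. On $\cM$ we have $Jv=0$ and, at any point where $r|A|+r^2|\nabla A|\le K$ for some $r>0$,
\begin{equation}\label{e:source}
|Jw|\le C_K\,r^{-3}\big(v+r\,|\nabla v|+r^2\,|\nabla^2v|\big)^2 .
\end{equation}
\end{Lem}

\begin{proof}
Orient $\Sigma_t$ continuously, starting from $\nn=\nabla u_0/|\nabla u_0|$. Let $H_f$ and $\nn_f$ be the mean curvature and the normal of a normal graph $x+f\nn$ over $\Sigma_t$. Since $\partial_t\nn=\nabla H$, a family of such graphs moves by mean curvature exactly when
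\begin{equation}\label{e:graph}
\partial_tf=H-\frac{H_f+f\,\langle\nabla H,\nn_f\rangle}{\langle\nn,\nn_f\rangle}\,.
\end{equation}
For $|fA|<1$, the right side is a universal smooth function of $A$, $\nabla A$, $f$, $\nabla f$ and $\nabla^2f$. It vanishes at $f=0$, where its linearization is $\Delta f+|A|^2f$.

Fix $T'<T$. For small $|a|$, the smooth flow of $\{u_0=a\}$ exists on $[0,T']$ and is the graph of a function $f(\cdot,\cdot,a)$ that depends smoothly on $a$ and vanishes for $a=0$. This flow is the level set $\{u=a\}$, by \cite{ES}, so
\begin{equation}\label{e:level}
u\big(x+f(x,t,a)\,\nn,\,t\big)=a\,.
\end{equation}
Differentiating \eqref{e:graph} at $a=0$ gives $Jf_a=0$. Since $f_a=1/|\nabla u_0|$ initially, $f_a$ stays positive. Hence $(x,t,a)\mapsto(x+f\nn,t)$ is a local diffeomorphism near $a=0$, and $u$ is smooth near $\cM$. Two derivatives of \eqref{e:level} at $a=0$ give $f_a=v$ and $f_{aa}=w$. Differentiating \eqref{e:graph} twice now shows that $Jw$ is a quadratic form in $(v,\nabla v,\nabla^2v)$ whose coefficients are smooth functions of $(A,\nabla A)$. This is \eqref{e:source} when $r=1$, and the general case follows by scaling.
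\end{proof}

As $\Box v\ge0$, the maximum principle gives
\begin{equation}\label{e:vmin}
v\ge\min_\Sigma v>0\qquad\text{on }\cM\,.
\end{equation}

\subsection{Interior estimates}

On $\cM\cap\{t\le T'\}$, with $T'<T$, the functions $1/\ell$, $A$, $v$ and $w$ are bounded, as are the derivatives of the last three. So the local estimates below need proof only at points $X$ with $t\ge1$. At such a point, \cite[Theorem~3.4]{EH} gives $|\nabla^jA|\le C_j\,\ell(X)^{-1-j}$ on $\cP_{\ell(X)/2}(X)$. Each sheet there is locally a graph with bounded geometry at the scale $\ell(X)$, and the interior estimates of linear parabolic theory, \cite{L}, hold for $J$ with uniform constants. In particular, $|\nabla A|\le C\ell^{-2}$ on $\cM$.

\subsection{Blowups}

To {\it center} the flow at $X_0=(x_0,t_0)$ with scale $r$ is to apply the map $(x,t)\mapsto\big((x-x_0)/r,\,(t-t_0)/r^2\big)$. The next lemma is proved in Appendix~\ref{a:geom}.

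\begin{Lem}\label{l:blowup}
Suppose that $X_i\in\cM$ converge to $X_*=(x_*,T)$ and that $r_i\to0$. Let $\cM_i$ be the flow centered at $X_i$ with scale $r_i$. Along a subsequence, $\cM_i$ converges smoothly and with multiplicity one, on compact subsets of $\{t<0\}$, to a flow $\cM_\infty$ of connected properly embedded surfaces. The curvature of $\cM_\infty$ is bounded on $\{t\le-\delta\}$ for each $\delta>0$. If $r_i=\ell(X_i)$, then:
\begin{enumerate}
\item $\cM_\infty$ is not a plane.
\item If also $\bar\rho(X_i)/r_i\to\infty$, then $r_i\,|H(X_i)|$ does not tend to zero.
\end{enumerate}
\end{Lem}

\begin{Cor}\label{c:scale}
On $\cM$ we have $1/\ell\le C\big(|H|+(T-t)^{-1/2}\big)$. Given $X_*=(x_*,T)$, we also have $1/\ell\le C\,(|H|+1/\bar\rho)$ where $\bar\rho$ is small.
\end{Cor}

\begin{proof}
If the first bound fails, then $\ell\,\big(|H|+(T-t)^{-1/2}\big)\to0$ along a sequence $X_i$. So $\ell(X_i)\to0$, and a subsequence converges to some $X_*=(x_*,T)$. Since $\bar\rho\ge\sqrt{T-t}$, this contradicts Lemma~\ref{l:blowup}(2). If the second fails, then $\ell\,(|H|+1/\bar\rho)\to0$ along a sequence $X_i\to X_*$, with the same contradiction.
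\end{proof}

On a centered flow, for $t<0$, we always write
\[
\rho=|x|\,,\qquad s=\sqrt{-t}\,,\qquad h=\big(H^2+s^{-2}\big)^{1/2}.
\]
If the center lies on $\cM$, then the time remaining until the first singularity is at least $s^2$. So Corollary~\ref{c:scale} gives a constant $C_0\ge1$, independent of the center and the scale, with
\begin{equation}\label{e:h}
1/\ell\le C_0\,h\,,\qquad |A|^2+|\nabla H|\le C_0\,h^2\,.
\end{equation}
Here $\ell$ is rescaled along with the flow. The second inequality passes to every limit $\cM_\infty$.

\section{The tangential part}

\begin{Lem}\label{l:tang}
On $\cM$ we have $|A|\le C\,v$.
\end{Lem}

\begin{proof}
By \cite{H1}, $\Box|A|^2=2|A|^4-2|\nabla A|^2$. Kato's inequality then gives $J|A|\le0$ wherever $A\ne0$. So the maximum principle preserves the inequality $|A|\le Cv$, which holds at $t=0$ for some $C$.
\end{proof}

\section{The mixed part}

We first prove Theorem~\ref{t:harnack}, and then use it to estimate $v$ at the scale $\ell$.

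\subsection{Inside the paraboloid}

\begin{Lem}\label{l:core}
For each $R$ there is $C_R$ such that, on the flow centered at any $X_0\in\cM$,
\[
s\,|A|\le C_R\quad\text{and}\quad v\le C_R\,v(X_0)\qquad\text{on }\{t<0,\ \rho\le Rs\}\,.
\]
\end{Lem}

\begin{proof}
If not, there are centers $X_i$ and points $Y_i$ in their paraboloids, earlier by a time $r_i^2$, with $r_i|A(Y_i)|+v(Y_i)/v(X_i)\to\infty$. By \eqref{e:vmin}, the times of the $Y_i$ tend to $T$, so $r_i\to0$. Pass to a subsequence and apply Lemma~\ref{l:blowup}. In $\cM_i$, the point $Y_i$ lies in $\overline{B_R}\times\{-1\}$, so $r_i|A(Y_i)|$ is bounded by smooth convergence.

The time slices of $\cM_\infty$ are connected. So the parabolic Harnack inequality, on a large compact connected piece of the flow, gives $c>0$ independent of $i$ such that
\[
v\ge4c\,v(Y_i)\qquad\text{on }\cM_i\cap\big(\overline{B_2}\times\{-\tfrac14\}\big)\,.
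\]
The function $\phi=3-\rho^2-4t$ satisfies $\Box\phi=0$ and equals $4-\rho^2$ at $t=-\frac14$. Thus $v\ge c\,v(Y_i)\,\phi$ on the whole closed surface at that time. Since $\Box v\ge0$, this persists up to $t=0$. At the origin it reads $v(X_i)\ge3c\,v(Y_i)$, a contradiction.
\end{proof}

\subsection{The barrier}

Fix $p=8C_0^2+6$. For $k\ge3$, set $K=4kC_0$, $R_k=2K$ and
\begin{equation}\label{e:Psi}
\Psi_k=s^{-p}\big(h\,\rho^k-K\rho^{k-1}\big)\,.
\end{equation}
It matters below that $p$ does not depend on $k$.

\begin{Lem}\label{l:barrier}
On any mean curvature flow of surfaces in $\RR^3$ with $|A|^2+|\nabla H|\le C_0h^2$, we have on $\{t<0,\ \rho\ge R_ks\}$ that
\[
J\Psi_k>0\,,\qquad \tfrac12\,s^{-p}h\,\rho^k\le\Psi_k\le s^{-p}h\,\rho^k\,.
\]
\end{Lem}

\begin{proof}
The two-sided bound holds since $h\rho\ge\rho/s\ge2K$. From $JH=0$ we get
\[
h\,Jh=\tfrac12s^{-4}-s^{-2}\big(|A|^2+h^{-2}|\nabla H|^2\big)\ge-2C_0^2\,s^{-2}h^2\,.
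\]
Also $|\nabla h|\le|\nabla H|\le C_0h^2$. For $j\ge2$, the identity $\Box\rho^j=-j\rho^{j-2}\big(2+(j-2)|\nabla\rho|^2\big)$ gives $-j^2\rho^{j-2}\le\Box\rho^j\le0$. Therefore
\begin{align*}
J(h\rho^k)&\ge-2C_0^2\,s^{-2}h\rho^k-k^2h\rho^{k-2}-2kC_0\,h^2\rho^{k-1}\,,\\
J(-K\rho^{k-1})&\ge K|A|^2\rho^{k-1}\ge\tfrac K2\,\big(h^2-s^{-2}\big)\,\rho^{k-1}\,.
\end{align*}
When we add these, the terms in $h^2\rho^{k-1}$ cancel. So $b=h\rho^k-K\rho^{k-1}$ satisfies
\[
Jb\ge-s^{-2}h\rho^k\Big(2C_0^2+\frac{k^2s^2}{\rho^2}+\frac K{2h\rho}\Big)\ge-(2C_0^2+1)\,s^{-2}h\rho^k\ge-(4C_0^2+2)\,s^{-2}\,b\,.
\]
Finally $\partial_t\,s^{-p}=(4C_0^2+3)\,s^{-p-2}$, so $J\Psi_k\ge s^{-2}\Psi_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:harnack}]
Center at $X_0$ and take $k=p+1$. We show that
\begin{equation}\label{e:harnack}
v\le C\,v(X_0)\;s\,h\;(1+\rho/s)^{p+1}\qquad\text{for }t<0\,,
\end{equation}
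which is the claim since $1\le sh\le1+s|H|$. For $\rho\le R_ks$, this follows from Lemma~\ref{l:core}. On $\{\rho\ge R_ks\}$, the supersolution $\Psi_k$ is comparable to $sh\,(\rho/s)^{p+1}$ and is at least $\frac12$. On the parabolic boundary of this region we have $v\le Cv(X_0)$: by Lemma~\ref{l:core} where $\rho=R_ks$, and by \eqref{e:vmin} on the initial surface. The surfaces are closed, so the maximum principle gives $v\le2C\,v(X_0)\,\Psi_k$ throughout the region.
\end{proof}

\subsection{Estimates at the regularity scale}

\begin{Pro}\label{p:mixed}
For $X_0\in\cM$ we have $v\le C\,v(X_0)$ on $\cM\cap\cP_{\ell(X_0)/2}(X_0)$. Moreover, on $\cM$,
\begin{equation}\label{e:mixed}
\ell\,|\nabla v|+\ell^2\,|\nabla^2v|\le C\,v\,,\qquad \ell\,v\ge c\,.
\end{equation}
\end{Pro}

\begin{proof}
We may assume that $t_0\ge1$. Center at $X_0$ with scale $\ell(X_0)$. On $\cP_1(0)$ we have $|A|\le1$ and $s\le1$, so \eqref{e:harnack} gives $v\le C\,v(X_0)\,s^{-2p}$. Let
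\[
\psi=(1-\rho^2)^2+\Lambda s^2\,.
\]
On $\cP_1(0)$ we have $\psi\le1+\Lambda$, $\Box\psi\le8-\Lambda$ and $|\nabla\psi|^2\le16\psi$. Hence
\[
J\psi^{-p}\ge\psi^{-p-1}\Big(p\,\big(\Lambda-8-16(p+1)\big)-(1+\Lambda)\Big)\ge0
\]
once $\Lambda=\Lambda(p)$ is large. Where $\rho=1$ or $s=1$, we have $\psi\le(1+\Lambda)s^2$ and so $v\le C\,v(X_0)\,\psi^{-p}$. The maximum principle extends this bound to $\cP_1(0)\cap\{t<0\}$. Since $\psi\ge9/16$ for $\rho\le\frac12$, the first claim follows. Schauder estimates for $Jv=0$ then give the first part of \eqref{e:mixed}.

For the second part, suppose that $\ell(X_i)\,v(X_i)\to0$. Then $r_i=\ell(X_i)\to0$ by \eqref{e:vmin}, and Lemma~\ref{l:blowup} applies to a subsequence. By Lemmas~\ref{l:tang} and~\ref{l:core}, the curvature of $\cM_i$ on $\{\rho\le Rs\}$ is at most $C\,C_R\,r_i\,v(X_i)$. This tends to zero for every $R$, so $\cM_\infty$ is a plane, contrary to Lemma~\ref{l:blowup}(1).
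\end{proof}

Together with $Jv=0$, \eqref{e:mixed} also gives the bounds $|\nabla\log v|\le Cv$ and $|\partial_t\log v|\le Cv^2$ of \cite{CM}.

\section{The double normal part}

By \eqref{e:source} with $r=\ell$, and \eqref{e:mixed},
\begin{equation}\label{e:Jw}
|Jw|\le C\,v^2/\ell^3\,.
\end{equation}
This source term will disappear in a blowup, which leaves a statement about Jacobi fields.

\subsection{A Liouville theorem}

\begin{Lem}\label{l:liouville}
Let $\cM_\infty$ be a limit as in Lemma~\ref{l:blowup}, and let $V$ and $W$ be Jacobi fields on it for $t<0$. Suppose that
\[
0\le V\le C\,s\,h\,(1+\rho/s)^{p+1}\,,\qquad |W|\le C\,h\,V^2\,.
\]
Then $W\le0$.
\end{Lem}

\begin{proof}
Take $k=2p+3$ and fix $\varepsilon>0$. On $\{\rho\le R_ks\}$, the function $sh$ is bounded by Lemma~\ref{l:core}, and hence so is $V$. Thus $|W|\le CV/s$ there. So there is $s_0\ge1$ with $W\le\varepsilon V$ on $\{s\ge s_0,\ \rho\le R_ks\}$.

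Let $E=\{s\ge s_0,\ \rho\ge R_ks\}$. The curvature of $\cM_\infty$ is bounded for $s\ge1$, so $h$ is bounded on $E$, and there
\[
|W|\le C\,h^3s^{-2p}\rho^{2p+2}\le C\,\Psi_k/\rho\,.
\]
The function $(W-\varepsilon V)/\Psi_k$ on $E$ is therefore at most $C/\rho$, and it is nonpositive where $\rho=R_ks$. The sets $E\cap\{\rho\le N\}$ are compact. So if this function were positive somewhere, it would attain a positive maximum $m$ at a point with $\rho>R_ks$. At that point $W-\varepsilon V-m\Psi_k$ has the maximum value zero, so $J(W-\varepsilon V-m\Psi_k)\ge0$. This contradicts $J\Psi_k>0$.

We conclude that $W\le\varepsilon V$ on the whole slice $t=-s_0^2$. On each interval $[-s_0^2,-\delta]$, the curvature is bounded and $|W|\le C(1+\rho)^{2p+2}$. For large $\Lambda$, the function $e^{\Lambda t}(1+\rho^2)^{p+2}$ is a supersolution on this interval that grows faster than $W$. Comparing $W-\varepsilon V$ with small multiples of it shows that $W\le\varepsilon V$ for all $t<0$. Now let $\varepsilon\to0$.
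\end{proof}

\subsection{The bound for $w$}

\begin{Pro}\label{p:dn}
On $\cM$ we have $|w|\le C\,v^2/\ell$.
\end{Pro}

\begin{proof}
The function $Q=\ell\,|w|/v^2$ is bounded on $\{t\le T'\}$ for each $T'<T$. If it is unbounded on $\cM$, there are $X_i=(x_i,t_i)$ with $t_i\to T$, $Q_i=Q(X_i)\to\infty$ and $Q\le2Q_i$ for $t\le t_i$. Let $\cM_i$ be the flow centered at $X_i$ with scale $r_i=\ell(X_i)$, and on it set $v_i=v/v(X_i)$ and $w_i=w/w(X_i)$. With $\ell$ and $J$ now those of $\cM_i$, the choice of $X_i$ and \eqref{e:Jw} give
\begin{equation}\label{e:wi}
w_i(0)=1\,,\qquad |w_i|\le\frac{2\,v_i^2}{\ell}\,,\qquad |Jw_i|\le\frac{C}{Q_i}\,\frac{v_i^2}{\ell^3}\qquad\text{for }t\le0\,.
\end{equation}

On $\cP_{1/4}(0)$ we have $\ell\ge\frac12$ and, by Proposition~\ref{p:mixed}, $v_i\le C$. So $w_i$ and $Jw_i$ are uniformly bounded there. The interior H\"older estimate gives $\delta>0$, independent of $i$, and points $Y_i\in\cM_i\cap(B_1\times\{-\delta\})$ with $w_i(Y_i)\ge\frac12$. In the original flow, $|w(Y_i)|\ge\frac12|w(X_i)|$, and this tends to infinity by \eqref{e:vmin}. So the times $t_i-\delta r_i^2$ of the $Y_i$ tend to $T$, and hence $r_i\to0$.

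By Lemma~\ref{l:blowup}, a subsequence of the $\cM_i$ converges to a flow $\cM_\infty$. By \eqref{e:harnack}, \eqref{e:h} and \eqref{e:wi}, the functions $v_i$ and $w_i$ are uniformly bounded on compact subsets of $\{t<0\}$, and $Jw_i\to0$ uniformly on such sets. Interior estimates give a further subsequence along which $v_i$ and $w_i$ converge locally uniformly to Jacobi fields $V$ and $W$. The same three bounds show that $V$ and $W$ satisfy the hypotheses of Lemma~\ref{l:liouville}, so $W\le0$. But $W\ge\frac12$ at a limit point of the $Y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the definition of $\ell$ and Propositions~\ref{p:mixed} and~\ref{p:dn}, each quantity in \eqref{e:split} is at most $C/(\ell v)=C\,|\nabla u|/\ell$. The bound $|\nabla u|\le C\ell$ is the second part of \eqref{e:mixed}.
\end{proof}

\section{Non-generic points}

This section is not needed for Theorem~\ref{t:main}. The instability of the tangent flow gives a lower bound for $v$, and a local maximum principle transfers it to $v/|H|$.

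\begin{proof}[Proof of Theorem~\ref{t:decay}]
Since $|u_t|=|H|/v\le\sqrt2\,|\Hess_u|$, it suffices by Theorem~\ref{t:main} to show that $1/(\ell v)\le C\bar\rho^{\,\gamma}$ where $\bar\rho$ is small.

{\it Step 1: $v\ge c\,\bar\rho^{\,-1-\gamma}$.} The function $g=v\,\bar\rho^{\,1+\gamma}$ has a positive lower bound on each set $\{\bar\rho\ge r\}$, by \eqref{e:vmin}. If $\inf g=0$, we can therefore choose $X_i$ with $r_i=\bar\rho(X_i)\to0$ and $g\ge\frac12g(X_i)$ on $\{\bar\rho\ge r_i\}$. Center at $X_*$ with scale $r_i$. A subsequence converges smoothly for $t<0$ to a tangent flow $s\,S$; see (A) in Appendix~\ref{a:geom}. By Lemma~\ref{l:core}, the functions $v/v(X_i)$ are locally uniformly bounded on $\{t<-1\}$. So a subsequence converges there to a Jacobi field $V$, and $V\ge\frac12\max\{\rho,s\}^{-1-\gamma}$.

Choose a smooth compact connected domain $\Omega\subset S$ whose first Dirichlet eigenvalue $\mu$ satisfies $a:=-2(\mu+1)-\gamma>0$. Let $\varphi\ge0$ be its eigenfunction, so that $L\varphi=-\mu\varphi$. The function $\Phi=s^{1+2\mu}\varphi(x/s)$ on $s\,\Omega$ vanishes on the boundary, and $J\Phi=-s^{2\mu-1}(L\varphi+\mu\varphi)=0$. For $N>2$, on the slice $s=N$ of $s\,\Omega$ we have
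\[
V\ge c\,N^{-1-\gamma}\ge c'N^a\,\Phi\,,
\]
with $c'>0$ independent of $N$. The maximum principle gives $V\ge c'N^a\Phi$ on the slice $s=2$. This is impossible for large $N$.

{\it Step 2: $|H|/v\le C\bar\rho^{\,\gamma}$.} Let $X_0\in\cM$ have $r=\bar\rho(X_0)$ small. On $\cP_{r/2}(X_0)$ we have $r/2\le\bar\rho\le2r$, so $v\ge m:=c\,r^{-1-\gamma}$ there. Center at $X_0$ with scale $r$. The second part of Corollary~\ref{c:scale} gives $|\nabla H|\le C(1+|A|^2)$ on $\cP_{1/2}(0)$. With $\eta=(\frac14-\rho^2)(\frac14+t)$, there is thus a uniform constant $K'$ such that, on $\cP_{1/2}(0)$,
\[
|J(\eta H)|=\big|H\,\Box\eta-2\langle\nabla\eta,\nabla H\rangle\big|\le K'(1+|A|^2)\le-K'\,J(1-t)\,.
\]
So $\pm\eta H+K'(1-t)$ are subsolutions. They are at most $2K'$ on the parabolic boundary, and hence at most $2K'v/m$ inside. Evaluating at the origin and scaling back gives $r\,|H(X_0)|\le32K'\,v(X_0)/m$, as claimed.

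Finally, Corollary~\ref{c:scale} and the two steps give $1/(\ell v)\le C\,(|H|+1/\bar\rho)/v\le C\bar\rho^{\,\gamma}$.
\end{proof}

\appendix

\section{The local geometry}\label{a:geom}

Extend $\cM$ past time $T$ as a unit-regular, cyclic, integral Brakke flow, using elliptic regularization, \cite{I2}. This class is closed under limits; see \cite{W1,W2,ChHH}. For a flow $\{M_t\}$ and $Z=(z,\tau)$, the Gaussian density ratio
\[
\Theta(Z,r)=\frac1{4\pi r^2}\int_{M_{\tau-r^2}}e^{-|x-z|^2/4r^2}
\]
is nondecreasing in $r$, \cite{H2}, and its supremum over $Z$ and $r$ is the entropy. All rescalings of $\cM$ have entropy bounded by that of $\Sigma$. So blowup sequences subconverge as Brakke flows, and their density ratios converge. We use three known results.

\begin{enumerate}
\item[(A)] {\it Tangent flows}, \cite{I1}, \cite{Wa} and \cite[Theorems~1.1, 1.2, 1.10 and Lemma~2.17]{BK}. A tangent flow at a point $(x_*,T)$ in the closure of $\cM$ is $\sqrt{-t}\,S$ for $t<0$, where $S$ is a smooth, connected, properly embedded shrinker of multiplicity one. The shrinker has finitely many ends $E$, and they determine pairwise disjoint sets $\Gamma_E$ in the unit sphere. As $\lambda\to\infty$, either $\lambda^{-1}E$ converges smoothly away from the origin to the cone over a smooth simple closed curve $\Gamma_E$, or $\Gamma_E=\{e\}$ and $E-\lambda e$ converges smoothly to the cylinder of radius $\sqrt2$ about $\RR e$. In particular, $S$ has bounded curvature.
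\item[(B)] {\it Low entropy flows}, \cite[Theorem~1.2]{ChHH}. An ancient, unit-regular, cyclic, integral Brakke flow in $\RR^3$ with entropy at most $\sqrt{2\pi/e}$ is a plane, a round shrinking sphere or cylinder, a translating bowl, or an ancient oval. All of these are convex. The value $\sqrt{2\pi/e}$ is the entropy of the cylinder.
\item[(C)] {\it Local regularity}, \cite{W1}. There are $\varepsilon_W,C_W>0$ such that a smooth flow of closed surfaces with $\Theta(Z,r)\le1+\varepsilon_W$ for all $Z\in\cP_r(0)$ has $|A|\le C_W/r$ on $\cP_{r/2}(0)$. Consequently, if smooth flows converge as Brakke flows to a smooth flow of multiplicity one, then they converge smoothly.
\end{enumerate}

The entropy bound in the second case below follows the way that (B) is applied in \cite{ChHH} and, on cylindrical ends, in \cite{CM}.

\begin{proof}[Proof of Lemma~\ref{l:blowup}]
Let $d_i=\bar\rho(X_i)\to0$. After passing to a subsequence, $\cM_i$ converges to a Brakke flow $\cM_\infty$, and one of two cases holds.

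{\it Case 1: $d_i/r_i$ is bounded.} Then $\cM_i$ is a bounded translate of the flow centered at $X_*$ with scale $r_i$. So $\cM_\infty$ is $y+\sqrt{\tau-t}\,S$ for $t<0$, with $y\in\RR^3$, $\tau\ge0$ and $S$ as in (A).

{\it Case 2: $d_i/r_i\to\infty$.} Center at $X_*$ with scale $d_i$. Along a subsequence, the flows converge to a tangent flow $\cT=\{\sqrt{-t}\,S\}$, and the points $X_i$ converge to some $Y=(y,\tau)\ne(0,0)$ with $\tau\le0$. We claim that
\[
\lim_{\delta\to0}\Theta_\cT(Y,\delta)\le\sqrt{2\pi/e}\,.
\]
If $\tau<0$, the limit is at most one, since $\cT$ is smooth there. If $\tau=0$, then $y\ne0$ and $\Theta_\cT(Y,\delta)$ is the Gaussian area of $S-y/\delta$. By (A), these translates subconverge to the empty set, a plane or a round cylinder, with multiplicity one. This proves the claim.

For fixed $Z$, $r$ and $\delta$, monotonicity gives
\[
\Theta_{\cM_\infty}(Z,r)=\lim_i\Theta_{\cM_i}(Z,r)\le\lim_i\Theta_{\cM_i}(Z,\delta d_i/r_i)=\Theta_\cT(Y,\delta)\,.
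\]
Letting $\delta\to0$, we see that $\cM_\infty$ is one of the flows in (B). Its density at the origin is at least one, by upper semicontinuity, so it is not extinct before time $0$.

In both cases $\cM_\infty$ is smooth for $t<0$, with connected slices of multiplicity one, so the convergence is smooth by (C). The curvature bound on $\{t\le-\delta\}$ follows from (A) in Case~1. In Case~2 it is clear except for ovals. On an oval $|A|\le H$, and $H$ is nondecreasing in time by Hamilton's Harnack inequality, \cite{Ha}.

Now let $r_i=\ell(X_i)$. If $\cM_\infty$ were a plane, then (C) would apply to $\cM_i$ with $r=4+2C_W$ for large $i$, and give $|A|\le\frac12$ on $\cP_2(0)$. Then $\ell(X_i)\ge2r_i$, which is absurd. This proves (1).

In (2) we are in Case~2, so $\cM_\infty$ is a sphere, cylinder, bowl or oval. On each of these, $|H|$ has a positive lower bound on bounded subsets of space-time. On the other hand, $\cM_i$ has $|A|\le1$ on $\cP_1(0)$, and so $|\partial_tH|\le C$ on $\cP_{1/2}(0)$. Suppose that $r_i|H(X_i)|\to0$. The normal trajectories ending at the origin then subconverge to a bounded curve in $\cM_\infty$, for $-\frac14<t<0$, along which $|H|\le C|t|$. This is a contradiction.
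\end{proof}

\end{document}
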